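\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate,hyperref}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cu}{Cu}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lip}{Lip}
\newcommand{\cs}{\mathrm{C}^*}
\newcommand{\js}{\mathcal{Z}}
\newcommand{\du}{d_{\mathcal{U}}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Unitary orbits in stable rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

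\begin{document}

\begin{abstract}
We compute the distance between the unitary orbits of $^*$-homomorphisms into an arbitrary $\cs$-algebra of stable rank one. The domain may be any one-dimensional noncommutative CW complex with trivial $K_1$-group. Measured on Lipschitz contractions, the distance agrees with a spectral distance defined by Cuntz comparison, for all pairs of maps if the edges of the complex have length at least ten, and for nearby pairs whatever their length. The method also extends Weyl's theorem on self-adjoint matrices to all $\cs$-algebras of stable rank one, and gives Jacelon's Wasserstein formula for dimension drop algebras and Razak blocks under weaker hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Weyl, the distance $\du$ between the unitary orbits of two self-adjoint matrices is found by matching their eigenvalues. In a $\cs$-algebra, there are two substitutes for the matching distance. The \emph{Cuntz distance} $d_W$ compares spectral subspaces in the Cuntz semigroup, and the \emph{$\infty$-Wasserstein distance} $W_\infty$ compares their traces. One always has $W_\infty\le d_W\le\du$, and the question is when equality holds.

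This question was taken from single operators to $^*$-homomorphisms with commutative domain in \cite{JSV}, and to noncommutative domains by Jacelon in \cite{Jac}. The main result there \cite[Theorem 1]{Jac} is that $\du=W_\infty$, relative to a family of Lipschitz elements, for nondegenerate embeddings of prime dimension drop algebras and Razak blocks (and of their $1$-Lipschitz limits). In its precise form \cite[Theorems 4.10 and 4.14]{Jac}, the codomain is algebraically simple, separable, exact, pure and of stable rank one. These hypotheses allow the codomain to be replaced by a model inductive limit in which eigenvalues can be matched by hand.

We show that, for the equality $\du=d_W$, stable rank one is the only hypothesis on the codomain that matters, and we determine the one-dimensional noncommutative CW (NCCW) complexes that can serve as the domain. The next statement collects Theorem~\ref{thm:main} and Proposition~\ref{prop:converse}.

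\begin{thm}\label{thm1}
Let $A$ be a one-dimensional NCCW complex whose edges have length $\ell$.
\begin{enumerate}[(i)]
\item If $\ell\ge10$, then $K_1(A)=0$ if and only if
\[
\du(\varphi,\psi)=d_W(\varphi,\psi)
\]
for every $\cs$-algebra $B$ of stable rank one and all $^*$-homomorphisms $\varphi,\psi\colon A\to B$.
\item If $\ell>0$ is arbitrary and $K_1(A)=0$, then the equality holds for all such $B,\varphi,\psi$ with $d_W(\varphi,\psi)<\ell/5$.
\end{enumerate}
\end{thm}

The distances here are measured on the self-adjoint $1$-Lipschitz contractions in matrix algebras over the unitization of $A$ (Definition~\ref{def:distances}), and the equality passes to $1$-Lipschitz inductive limits. The maps need not be injective or nondegenerate. The qualitative statement underlying Theorem~\ref{thm1} is Robert's classification \cite{Rob}, which we use, and which comes with a uniform continuity statement but no formula for the distance. Theorem~\ref{thm1} says that this classification is isometric.

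To our knowledge, the equality is new even for the interval, where no condition on lengths is needed (Theorem~\ref{thm:interval}).

\begin{thm}\label{thm2}
If $a$ and $b$ are self-adjoint elements of a $\cs$-algebra of stable rank one, then the distance between their unitary orbits is $d_W(a,b)$.
\end{thm}

In this generality, Ciuperca and Elliott \cite{CE} proved that $\du\le8d_W$, and Robert and Santiago \cite{RS} lowered the constant to $4$. Equality was known under extra assumptions: for simple pure algebras \cite{JST}, for inductive limits of one-dimensional NCCW complexes \cite{Che}, and in real rank zero \cite{EL}.

One cannot replace $d_W$ by $W_\infty$ in these theorems, because traces fail to determine unitary orbits already in Villadsen algebras \cite{CT}. Strict comparison restores the tracial formula. The following is proved in Corollary~\ref{cor:traces} and Theorems~\ref{thm:blocks} and~\ref{thm:dimdrop}.

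\begin{thm}\label{thm3}
Let $B$ have stable rank one and strict comparison with respect to its tracial states. Let $\varphi,\psi\colon A\to B$ be nondegenerate $^*$-homomorphisms that pull tracial states back to faithful traces. Then $\du(\varphi,\psi)=W_\infty(\varphi,\psi)$ in each of the following cases.
\begin{enumerate}[(i)]
\item $A$ is a unital one-dimensional NCCW complex with $K_1(A)=0$, the maps agree on $K_0$, and either $\ell\ge10$ or $W_\infty(\varphi,\psi)<\ell/5$.
\item $A$ is the limit of a nondegenerate $1$-Lipschitz system of prime dimension drop algebras or of Razak blocks, and distances are measured as in \cite{Jac}.
\end{enumerate}
For unital maps from a prime dimension drop algebra to any unital $\cs$-algebra of stable rank one, measured on the Lipschitz families of \cite{Jac}, we have $\du=d_W$ whenever $d_W<1/5$.
\end{thm}

Case (ii) contains the Wasserstein formula of \cite[Theorems 4.10 and 4.14]{Jac}, and dispenses with simplicity, separability, exactness and divisibility. The normalization in \cite{Jac} is $\ell=1$. For that normalization and general $A$ and $B$, we do not know whether the bound on $d_W$ in Theorem~\ref{thm1}(ii) can be removed.

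As there is no model for $B$, we solve the transport problem in its Cuntz semigroup. We join $\varphi$ to $\psi$ by a long chain of homomorphisms, a discrete analogue of displacement interpolation (see \cite{Vil}, and \cite{Jac2} for its use with $2$-norm unitary orbits). Consecutive members of the chain are reparametrizations of a single homomorphism, so each step costs no more than its length. The chain is built from the Riesz interpolation property and the infima discovered by Antoine, Perera, Robert and Thiel \cite{APRT}. Riesz interpolation for projections was applied to unitary orbits in real rank zero by Hu and Lin \cite{HL}; see also \cite{EL}.

In \S\ref{section:distances} we define the distances and list the results that we quote. In \S\ref{section:coordinates} we describe homomorphisms by tuples of positive contractions. The transport argument occupies \S\ref{section:conjugation}. Theorems~\ref{thm2} and~\ref{thm3}, and the necessity of $K_1(A)=0$, are deduced in \S\ref{section:applications}.

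\section{The Cuntz distance and Lipschitz families}\label{section:distances}

We write $B^+$ for $B$ with a new unit adjoined, and $T(B)$ for the tracial states of $B$. Homomorphisms and traces are extended to unitizations and matrix algebras without change of notation, and a unitary $u$ acts on matrices as $1\otimes u$.

\subsection{One-dimensional NCCW complexes}

As in \cite{Jac}, a \emph{one-dimensional NCCW complex} is an algebra
\[
A=\{(f,y)\in C([0,1],F)\oplus E\mid f(0)=\alpha_0(y),\ f(1)=\alpha_1(y)\},
\]
where $E=\bigoplus_vM_{k_v}$ and $F=\bigoplus_eM_{l_e}$ are finite dimensional and $\alpha_0\oplus\alpha_1\colon E\to F\oplus F$ is an injective $^*$-homomorphism. We call the indices $v$ \emph{vertices}, the indices $e$ \emph{edges}, and the pairs $\omega=(e,\iota)$ with $\iota\in\{0,1\}$ \emph{ends}. The components of $f\in M_m(A)$ are written $f(v)$ and $f_e(t)$. The irreducible representations of $A$ are the evaluations at vertices and at interior points of edges.

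Let $m_{\omega v}$ be the multiplicity of $f(v)$ in $f_e(\iota)$, and let $S_v$ be the multiset containing $m_{\omega v}$ copies of each end $\omega$. It is nonempty by injectivity. The six-term exact sequence identifies $K_1(A)$ with the cokernel of
\begin{equation}\label{eqn:boundary}
\partial\colon K_0(E)\to K_0(F),\qquad(\partial x)_e=\sum_v(m_{(e,1)v}-m_{(e,0)v})x_v.
\end{equation}
If $A$ is nonunital, then $A^+$ is a unital complex with one more vertex and the same $K_1$-group.

\subsection{The Cuntz semigroup}

For self-adjoint $x$ and $t\in\rr$, we abbreviate the Cuntz classes of $(x-t)_+$ and $(t-x)_+$ to $[x>t]$ and $[x<t]$. Recall that, for positive $x$, the classes $[x>\eta]$ with $\eta>0$ are compactly contained in $[x]$ and have supremum $[x]$, and that classes of projections are compact. Stable rank one passes to matrix algebras, hereditary subalgebras and unitizations. We use the following facts, in which $B$ has stable rank one and $A$ is a one-dimensional NCCW complex.

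\begin{enumerate}[(F1)]
\item Classes of projections can be cancelled from inequalities in $\cu(B)$ \cite[Proposition 4.2]{RW}. Cuntz equivalent projections are Murray--von Neumann equivalent, and hence unitarily equivalent.
\item If $x\precsim y$ in $B_+$ and $\eta>0$, then a unitary conjugate of $(x-\eta)_+$ lies in $\overline{yBy}$ \cite[Proposition 2.4]{Ror92}. Every class below $[y]$ has a representative in $\overline{yBy}$ \cite[Theorem 3]{CEI}.
\item $\cu(B)$ has the Riesz interpolation property. If $B$ is separable, then any two classes have an infimum, and $(\xi\wedge\xi')+\zeta=(\xi+\zeta)\wedge(\xi'+\zeta)$ \cite[Theorems 3.5 and 3.8]{APRT}.
\item If $A$ and $B$ are unital and $K_1(A)=0$, then unital $^*$-homomorphisms $A\to B$ that agree on $\cu(A)$ are approximately unitarily equivalent \cite[Theorem 1.0.1]{Rob}. Likewise, positive contractions $x,y\in B$ with $[x>t]=[y>t]$ for all $t\in[0,1)$ are approximately unitarily equivalent \cite{CE}.
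\item Positive matrices over $A$ that have the same rank in every irreducible representation are Cuntz equivalent \cite[\S\S3--4]{APS}.
\end{enumerate}

\subsection{The distances}

For self-adjoint elements $x,y$ of a unital $\cs$-algebra, put
\[
d_W(x,y)=\inf\{r>0\mid[x>t+r]\le[y>t]\text{ and }[y>t+r]\le[x>t]\text{ for all }t\in\rr\}.
\]
In a nonunital algebra, this is computed in the unitization. If the inequalities are only required after applying the dimension function $d_\tau$ of a tracial state $\tau$, the infimum is the $\infty$-Wasserstein distance between the spectral measures of $x$ and $y$. For matrices $x,y$ over $B^+$, we denote its supremum over $\tau\in T(B)$ by $W_\infty(x,y)$.

\begin{definition}\label{def:distances}
Let $\varphi,\psi\colon A\to B$ be $^*$-homomorphisms. Relative to a family $\cl$ of self-adjoint contractions in $\bigcup_mM_m(A^+)$, set
\begin{gather*}
\du(\varphi,\psi)=\sup_{G\subseteq\cl\text{ finite}}\ \inf_{u\in\mathcal U(B^+)}\ \max_{f\in G}\|u\varphi(f)u^*-\psi(f)\|,\\
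d_W(\varphi,\psi)=\sup_{f\in\cl}d_W(\varphi(f),\psi(f)),\qquad
W_\infty(\varphi,\psi)=\sup_{f\in\cl}W_\infty(\varphi(f),\psi(f)).
\end{gather*}
If $A$ is a one-dimensional NCCW complex and $f\in M_m(A^+)$, let $\lip(f)$ be the Lipschitz constant of the associated function $[0,1]\to M_m(F)$. We consider the families
\begin{align*}
\cl_\ell&=\textstyle\bigcup_m\{f\in M_m(A^+)_{sa}\mid\|f\|\le1,\ \lip(f)\le\ell\},\\
\cl^0&=\{f\in A_{sa}\mid\|f\|\le1,\ \lip(f)\le1\}.
\end{align*}
To say that \emph{the edges have length $\ell$} means that we measure relative to $\cl_\ell$.
\end{definition}

Since $x\le y$ implies $x_+\precsim y_+$, we have $d_W(x,y)\le\|x-y\|$. Hence, for any family,
\begin{equation}\label{eqn:easy}
W_\infty(\varphi,\psi)\le d_W(\varphi,\psi)\le\du(\varphi,\psi)\le2.
\end{equation}

\begin{remark}\label{rem:families}
\begin{enumerate}[(i)]
\item The Lipschitz families of \cite[Definition 4.3]{Jac} are the families $\cl^0$ of presentations of $A$ in which $\alpha_0$ and $\alpha_1$ have been conjugated by permutation matrices. Our results hold for every presentation.
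\item If $A$, $B$, $\varphi$ and $\psi$ are unital, then the extended maps agree on the second summands of $A^+=A\oplus\cc$ and $B^+=B\oplus\cc$. The adjoined units can then be ignored.
\item Let $A=\varinjlim(A_i,\varphi_i)$, where each $\varphi_i$ carries a chosen family for $A_i$ into a chosen family for $A_{i+1}$, as in the $1$-Lipschitz systems of \cite[Definition 4.6]{Jac}. Measure on the union of the images of these families. Each of the three distances between maps on $A$ is then the supremum of the corresponding distances between the restrictions to the $A_i$. Equalities between the distances therefore pass to the limit.
\end{enumerate}
\end{remark}

\section{Coordinates}\label{section:coordinates}

In this section, $A$ is a unital one-dimensional NCCW complex with $K_1(A)=0$.

\subsection{Eigenvalue patterns}

A \emph{pattern} consists of a finite multiset $\Pi(v)\subseteq[0,\infty)$ for each vertex and a finite list of continuous functions $\lambda_{e,j}\colon[0,1]\to[0,\infty)$ for each edge. We require that, for each end $\omega=(e,\iota)$, the multiset $\{\lambda_{e,j}(\iota)\}_j$ be the union over $v$ of $m_{\omega v}$ copies of $\Pi(v)$. A positive matrix $f$ over $A$ \emph{realizes} the pattern if the eigenvalues of $f(v)$ and $f_e(t)$ are given by $\Pi(v)$ and $\{\lambda_{e,j}(t)\}_j$, apart from the multiplicity of $0$.

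\begin{proposition}\label{prop:pattern}
A pattern with $|\Pi(v)|\le mk_v$ for all $v$ is realized by some $f\in M_m(A)_+$. Suppose also that every $\lambda_{e,j}$ is $1$-Lipschitz, and that each edge contains an interval of length $2r>0$ on which each $\lambda_{e,j}$ is identically $0$ or identically $r$. Then we can arrange that $\lip(f)\le1$.
\end{proposition}

\begin{proof}
Add zeros so that $|\Pi(v)|=mk_v$ and there are $ml_e$ functions on the edge $e$. The result is a pattern because $A$ is unital. Let $f(v)$ be diagonal with entries $\Pi(v)$, and fix $e$. Put $D(t)=\diag(\lambda_{e,j}(t))_j$. There are unitaries $w_0,w_1$ such that $w_\iota D(\iota)w_\iota^*$ is the value of $f_e(\iota)$ dictated by the $f(v)$. Join them by a unitary path $(w_t)$ and set $f_e(t)=w_tD(t)w_t^*$.

For the second assertion, let $J$ be the given interval. Take instead $f_e=w_0Dw_0^*$ to the left of $J$ and $f_e=w_1Dw_1^*$ to the right. At the endpoints of $J$, the values of $f_e/r$ are projections of equal rank. Rotating through their principal angles joins them by a path of projections of length at most $\pi/2$. Traversed at constant speed and multiplied by $r$, this path extends $f_e$ over $J$ with Lipschitz constant at most $\pi/4$.
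\end{proof}

\begin{definition}\label{def:coordinates}
A \emph{coordinate system} for $A$ consists of positive contractions $g_e\in M_n(A)$, one for each edge, and projections $P_v$ over $A$, one for each vertex, with the following properties. We write $T_{(e,0)}=g_e$ and $T_{(e,1)}=1-g_e$.
\begin{enumerate}[(i)]
\item $g_e$ is a projection at every vertex and along every edge other than $e$. Its eigenvalues at the point $t$ of $e$ are $t$ together with a fixed list of zeros and ones.
\item For every irreducible representation $\pi$,
\begin{equation}\label{eqn:rank}
\rank\pi(P_v)=\sum_{\omega\in S_v}\dim\ker\pi(T_\omega)-\delta_{\pi,v},
\end{equation}
where $\delta_{\pi,v}$ is $1$ if $\pi$ is evaluation at $v$ and $0$ otherwise.
\end{enumerate}
\end{definition}

For $f\in M_m(A)$ and a positive contraction $c$ in a unital $\cs$-algebra $C$, let $f_e(c)\in M_{ml_e}\otimes C$ be the image of $f_e\in M_{ml_e}\otimes C([0,1])$ under the functional calculus of $c$.

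\begin{proposition}\label{prop:coordinates}
Coordinate systems exist. For any of them and any $f\in M_m(A)_+$,
\begin{equation}\label{eqn:identity}
\sum_e[f_e(g_e)]=[f]+\sum_v\rank f(v)\cdot[P_v]\quad\text{in }\cu(A).
\end{equation}
\end{proposition}

\begin{proof}
The map \eqref{eqn:boundary} is onto, so for each $e$ there is $x\in K_0(E)$ such that $\partial x$ is the basis vector at $e$. As $(k_v)_v\in\ker\partial$, we may assume that $0<x_v<nk_v$ for all $v$, with $n$ independent of $e$. Let $\Pi(v)$ consist of $x_v$ ones and $nk_v-x_v$ zeros. The resulting multisets at the two ends of an edge are equal, except that on $e$ a single $0$ becomes a $1$. Proposition~\ref{prop:pattern} therefore gives $g_e$.

Let $z_\omega(\pi)=\dim\ker\pi(T_\omega)$. This is positive at each vertex, so the right side $\rho_v(\pi)$ of \eqref{eqn:rank} is nonnegative. Both $z_\omega$ and $\rho_v$ take constant values $z_\omega(e')$ and $\rho_v(e')$ on the interior of an edge $e'$. For an end $\omega'$ of $e'$, property (i) gives $\sum_wm_{\omega'w}z_\omega(w)=z_\omega(e')+\delta_{\omega,\omega'}$. Hence
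\[
\sum_wm_{\omega'w}\rho_v(w)=\sum_\omega m_{\omega v}(z_\omega(e')+\delta_{\omega,\omega'})-m_{\omega'v}=\rho_v(e').
\]
So $\rho_v$ copies of the number $1$ form a pattern, and we let $P_v$ realize it.

The rank of $\pi(f_e(g_e))$ is the sum of $\rank f_e(\lambda)$ over the eigenvalues $\lambda$ of $\pi(g_e)$. After summing over $e$, the eigenvalues $0$ and $1$ contribute
\[
\sum_\omega z_\omega(\pi)\sum_vm_{\omega v}\rank f(v)=\sum_v(\rank\pi(P_v)+\delta_{\pi,v})\rank f(v).
\]
If $\pi$ is a vertex, there are no other eigenvalues. If it is an interior point, there is exactly one, and it contributes $\rank\pi(f)$. In both cases the two sides of \eqref{eqn:identity} have the same rank at $\pi$, and (F5) applies.
\end{proof}

\subsection{Homomorphisms in coordinates}

Fix a coordinate system, a unital $\cs$-algebra $B$ of stable rank one and a unital $^*$-homomorphism $\varphi\colon A\to B$. Put $\kappa_v=[\varphi(P_v)]$.

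\begin{definition}
A tuple $c=(c_e)$ of positive contractions in $M_n(B)$ \emph{represents} a unital $^*$-homomorphism $\chi\colon A\to B$ if, for all $m$ and all $f\in M_m(A)_+$,
\begin{equation}\label{eqn:represents}
\sum_e[f_e(c_e)]=[\chi(f)]+\sum_v\rank f(v)\cdot\kappa_v.
\end{equation}
\end{definition}

By \eqref{eqn:identity}, the tuple $(\chi(g_e))$ represents $\chi$ whenever $[\chi(P_v)]=\kappa_v$ for all $v$. A continuous map $\beta\colon[0,1]\to[0,1]$ that fixes $0$ and $1$ induces an endomorphism $\beta^*$ of $A$, given by $(\beta^*f)_e=f_e\circ\beta$ and $(\beta^*f)(v)=f(v)$. For two such maps,
\begin{equation}\label{eqn:reparam}
\|\beta^*f-\beta'^*f\|\le\lip(f)\|\beta-\beta'\|_\infty.
\end{equation}

\begin{proposition}\label{prop:represents}
\begin{enumerate}[(i)]
\item If $c$ represents $\chi$, then $(\beta(c_e))$ represents $\chi\circ\beta^*$.
\item If $c$ and $c'$ represent $\chi$ and $\chi'$, and $[c_e>t]=[c'_e>t]$ for all $e$ and $t\in[0,1)$, then $\chi$ and $\chi'$ are approximately unitarily equivalent.
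\item Let $c$ be a tuple of positive contractions in $M_n(B)$. Suppose that there are $y_\omega\in M_n(B)_+$ with $c_ey_{(e,0)}=0$ and $c_ey_{(e,1)}=y_{(e,1)}$ for all $e$, and $\kappa_v\le\sum_{\omega\in S_v}[y_\omega]$ for all $v$. Then $c$ represents a unital $^*$-homomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), apply \eqref{eqn:represents} to $\beta^*f$. In (ii), $c_e$ and $c_e'$ are approximately unitarily equivalent by (F4), so the left side of \eqref{eqn:represents} is the same for both tuples. Then $\cu(\chi)=\cu(\chi')$ by (F1), and we use (F4) again.

For (iii), let $A$ act on the Hilbert $B$-module $X=\bigoplus_e\cc^{l_e}\otimes B^n$ by $\Lambda(f)=\bigoplus_ef_e(c_e)$. For $\omega=(e,\iota)$, put $H_\omega=\overline{y_\omega B^n}$. The submodules $\cc^{l_e}\otimes H_\omega$ of $X$ are mutually orthogonal, and $\Lambda(f)$ acts on them as $f_e(\iota)\otimes1$. Their sum is therefore isomorphic to
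\[
\bigoplus_v\cc^{k_v}\otimes K_v,\qquad K_v=\bigoplus_{\omega\in S_v}H_\omega,
\]
with $\Lambda(f)$ acting as $\bigoplus_vf(v)\otimes1$. By hypothesis, the hereditary subalgebra generated by $\bigoplus_{\omega\in S_v}y_\omega$ contains a projection of class $\kappa_v$. Let $K'_v\subseteq K_v$ be its range. The submodule of $X$ corresponding to $\bigoplus_v\cc^{k_v}\otimes K_v'$ is finitely generated and projective, so it is the range of a projection $Q$. It is invariant, so $Q$ commutes with $\Lambda(A)$. Thus, for $f\in M_m(A)_+$,
\[
\sum_e[f_e(c_e)]=[(1-Q)\Lambda(f)]+\sum_v\rank f(v)\cdot\kappa_v.
\]
Take $f=1$ and compare with the image of \eqref{eqn:identity} under $\varphi$. By (F1), $1-Q$ is equivalent to $1_B$. Conjugating $(1-Q)\Lambda$ by a partial isometry gives the required map into $B$.
\end{proof}

\section{Optimal unitary conjugation}\label{section:conjugation}

\subsection{Interpolation}

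For positive contractions in a unital $\cs$-algebra, write $c\lhd c'$ if $c'$ acts as a unit on some unitary conjugate of $c$. This relation is transitive, it is equivalent to $1-c'\lhd1-c$, and it implies that $[c]\le[c'>2/3]$. Let $h\colon[0,1]\to[0,1]$ be $0$ on $[0,1/3]$, $1$ on $[2/3,1]$ and affine in between.

\begin{proposition}\label{prop:interpolation}
Let $C$ be a unital $\cs$-algebra of stable rank one, $\Gamma$ a finite partially ordered set and $\Gamma_0\subseteq\Gamma$. Let $y_p\in C$, $p\in\Gamma_0$, be positive contractions with $[y_p]\le[y_{p'}>2/3]$ whenever $p<p'$. Then there are positive contractions $c_p\in C$, $p\in\Gamma$, such that $c_p=h(y_p)$ for $p\in\Gamma_0$ and $c_p\lhd c_{p'}$ whenever $p<p'$.
\end{proposition}

\begin{proof}
We first define classes $\xi_p^-\le\xi_p^+\le[1]$ such that $\xi^+_p\le\xi^-_{p'}$ whenever $p<p'$. On $\Gamma_0$, take $\xi_p^-=[y_p>2/3]$ and $\xi_p^+=[y_p]$. Add the other points $p$ one at a time. If $p'<p<p''$ and $p',p''$ have already been treated, then $\xi^+_{p'}\le\xi^-_{p''}$. By (F3), there is a class $\xi_p^-=\xi_p^+\le[1]$ above all these $\xi^+_{p'}$ and below all these $\xi^-_{p''}$.

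Next, moving upwards through $\Gamma$, choose positive contractions $y_p\in C$ with $[y_p]=\xi_p^+$ and
\begin{equation}\label{eqn:gap}
[y_{p'}>1/4]\le[y_p>2/3]\quad\text{for all }p'<p.
\end{equation}
If $p\in\Gamma_0$, the given element has these properties. Otherwise, (F2) provides $y\in C_+$ of class $\xi^+_p$. Each $[y_{p'}>1/4]$ is compactly contained in $[y]$, so $y_p=\min\{Ky,1\}$ works for large $K$.

Put $c_p=h(y_p)$. By \eqref{eqn:gap} and (F2), a unitary conjugates $(y_{p'}-1/3)_+$, and with it $c_{p'}$, into the hereditary subalgebra generated by $(y_p-2/3)_+$. On this subalgebra, $c_p$ acts as a unit.
\end{proof}

\subsection{Transport}

In this subsection, $A$ is a unital one-dimensional NCCW complex with $K_1(A)=0$ and a fixed coordinate system, $B$ is unital of stable rank one, and $\varphi,\psi\colon A\to B$ are unital. We write $a_e=\varphi(g_e)$ and $b_e=\psi(g_e)$.

\begin{definition}\label{def:matched}
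For $0<r\le1$, say that $\varphi$ and $\psi$ are \emph{$r$-matched} if the following hold.
\begin{enumerate}[(M1)]
\item For each $v$, the projections $\varphi(P_v)$ and $\psi(P_v)$ have the same class $\kappa_v$.
\item For each $e$ and each $t\in(0,1-r)$, there is $\eta>0$ such that
\[
[a_e<t+\eta]\le[b_e<t+r-\eta]\quad\text{and}\quad[b_e<t+\eta]\le[a_e<t+r-\eta].
\]
\item For each $v$, each $s\in(0,r)$ and each partition $S_v=S\sqcup S'$,
\[
\kappa_v\le\sum_{\omega\in S}[\varphi(T_\omega)<s]+\sum_{\omega\in S'}[\psi(T_\omega)<r-s].
\]
\end{enumerate}
\end{definition}

Condition (M2) is Weyl's condition on each edge. Condition (M3) will ensure that the multiplicity of the vertex $v$ is not negative at time $s$ of the transport. Maps that are $r$-matched are $r'$-matched for every $r'\in[r,1]$; for (M3), use the given inequality at $sr/r'$.

\begin{theorem}\label{thm:transport}
Suppose that $\varphi$ and $\psi$ are $r$-matched. For every finite set $G$ of Lipschitz matrices over $A$ and every $\varepsilon>0$, there is a unitary $u\in B$ such that
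\[
\|u\varphi(f)u^*-\psi(f)\|\le r\lip(f)+\varepsilon\quad\text{for all }f\in G.
\]
\end{theorem}

\begin{proof}
We may assume that $r$ is rational. Choose an even integer $N$ such that $R=rN$ is an even integer and $\delta=1/N$ satisfies $4\delta\lip(f)<\varepsilon$ for all $f\in G$. Note that $R\le N$. By (M2), (M3) and the compactness of $\kappa_v$, there is $\eta\in(0,\delta)$ such that
\begin{equation}\label{eqn:edge}
\begin{aligned}
{}[a_e<j\delta+\eta]&\le[b_e<(j+R)\delta-\eta],\\
[b_e<j\delta+\eta]&\le[a_e<(j+R)\delta-\eta]
\end{aligned}
\end{equation}
for all $e$ and all odd $j\in(0,N-R)$, and
\begin{equation}\label{eqn:vertex}
\kappa_v\le\sum_{\omega\in S}[\varphi(T_\omega)<i\delta-\eta]+\sum_{\omega\in S'}[\psi(T_\omega)<(R-i)\delta-\eta]
\end{equation}
for all $v$, all partitions $S_v=S\sqcup S'$ and all odd $i\in(0,R)$. From now on we use only (M1) and these finitely many inequalities. They hold in some separable unital subalgebra of stable rank one containing the images of $\varphi$ and $\psi$ (see \cite[II.8.5]{Bla}). We may therefore assume that $B$ is separable. Put $C=M_n(B)$.

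Consider the set
\[
\Gamma=\{(i,j)\in\zz^2\mid0\le i\le R,\ 0\le j\le N,\ i+j\text{ odd}\},
\]
ordered by $(i,j)\le(i',j')$ if $j'-j\ge|i'-i|$. We will attach to $(i,j)$ a positive contraction for each edge, which stands for the part of the spectrum to the left of $j\delta$ at time $i\delta$. Let $\Gamma_0$ consist of the rows $i=0,R$ and the columns $j=0,N$. These four sets are disjoint because $R$ and $N$ are even.

\underline{Step 1}: boundary values. For odd $j$, let $\theta_j\colon[0,1]\to[0,1]$ be $1$ on $[0,j\delta-\eta]$, $0$ on $[j\delta+\eta,1]$ and affine in between. Put
\[
y_e(0,j)=\theta_j(a_e),\qquad y_e(R,j)=\theta_j(b_e).
\]
For odd $i$ and each end $\omega$, use (F3) and (F2) to find $x_\omega(i)\in C_+$ with
\[
[x_\omega(i)]=[\varphi(T_\omega)<i\delta-\eta]\wedge[\psi(T_\omega)<(R-i)\delta-\eta].
\]
By distributivity, $\sum_{\omega\in S_v}[x_\omega(i)]$ is the infimum of the right sides of \eqref{eqn:vertex} over all partitions, so it dominates $\kappa_v$. Since $\kappa_v$ is compact, after multiplying the $x_\omega(i)$ by a large constant we have
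\begin{equation}\label{eqn:reserve}
\kappa_v\le\sum_{\omega\in S_v}[x_\omega(i)>2]\quad\text{for all }v.
\end{equation}
Put $z_\omega(i)=\min\{(x_\omega(i)-1)_+,1\}$ and
\[
y_e(i,0)=z_{(e,0)}(i),\qquad y_e(i,N)=1-z_{(e,1)}(i).
\]

\underline{Step 2}: interpolation. Fix $e$. We claim that $[y_e(p)]\le[y_e(p')>2/3]$ whenever $p<p'$ in $\Gamma_0$. This is clear if both points are in row $0$ or both are in row $R$. If one is in each of these rows, it follows from \eqref{eqn:edge}.

By (F2), $z_\omega(i)$ can be unitarily conjugated into the hereditary subalgebra generated by $(i\delta-\eta-\varphi(T_\omega))_+$, and also into the one generated by $((R-i)\delta-\eta-\psi(T_\omega))_+$. Taking complements when $\omega=(e,1)$, we obtain, for odd $j$,
\begin{equation}\label{eqn:sides}
\begin{aligned}
y_e(i,0)&\lhd\theta_j(a_e)&&\text{if }j\ge i,&\qquad\theta_j(a_e)&\lhd y_e(i,N)&&\text{if }N-j\ge i,\\
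y_e(i,0)&\lhd\theta_j(b_e)&&\text{if }j\ge R-i,&\theta_j(b_e)&\lhd y_e(i,N)&&\text{if }N-j\ge R-i.
\end{aligned}
\end{equation}
This covers every comparable pair with one point in a boundary row and one in a boundary column. There remain the pairs $p=(i,0)$, $p'=(i',N)$. If $i+i'\le N$, then \eqref{eqn:sides} gives $y_e(p)\lhd\theta_i(a_e)\lhd y_e(p')$. Otherwise $(R-i)+(R-i')<2R-N\le N$, and \eqref{eqn:sides} gives $y_e(p)\lhd\theta_{R-i}(b_e)\lhd y_e(p')$. The claim follows.

Proposition~\ref{prop:interpolation} now provides positive contractions $c_e(p)\in C$, $p\in\Gamma$, which increase with respect to $\lhd$ and equal $h(y_e(p))$ on $\Gamma_0$.

\underline{Step 3}: intermediate homomorphisms. Fix $0\le i<R$. Rows $i$ and $i+1$ of $\Gamma$ together form a chain $p_0<p_1<\dots<p_N$, with $p_j$ in column $j$. Fix $e$ and, starting from $j=N$, choose unitary conjugates $d_j$ of $c_e(p_j)$ such that $d_{j+1}d_j=d_j$. Then
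\begin{equation}\label{eqn:flag}
d_{j'}d_j=d_j\quad\text{whenever }j<j'.
\end{equation}
In particular the $d_j$ commute, and every character of the unital algebra that they generate sends $(1-d_j)_j$ to a sequence of the form $(1,\dots,1,\lambda,0,\dots,0)$. So if we put
\[
q^i_e=\frac1{N+1}\sum_{j=0}^N(1-d_j),\qquad\gamma_j(t)=\min\{((N+1)t-j)_+,1\},
\]
then $1-d_j=\gamma_j(q_e^i)$.

Let $i'$ be the odd member of $\{i,i+1\}$. The element $d_0$ acts as a unit on a unitary conjugate of $(x_{(e,0)}(i')-2)_+$. By \eqref{eqn:flag} so does every $d_j$, and hence $q^i_e$ annihilates this conjugate. Similarly $d_N$, and so every $d_j$, annihilates a unitary conjugate of $(x_{(e,1)}(i')-2)_+$, on which $q^i_e$ therefore acts as a unit. By \eqref{eqn:reserve} and Proposition~\ref{prop:represents}(iii), the tuple $(q^i_e)_e$ represents a unital $^*$-homomorphism $\chi_i\colon A\to B$.

\underline{Step 4}: reparametrization. Put $w_0=w_N=\delta$ and $w_j=2\delta$ for $0<j<N$. For $0\le i\le R$, define
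\[
\beta_i=\sum_{j:\,(i,j)\in\Gamma}w_j\gamma_j.
\]
The weights in each row add up to $1$, so $\beta_i$ maps $[0,1]$ to itself and fixes the endpoints. Since $1\ge\gamma_0\ge\dots\ge\gamma_N\ge0$,
\begin{equation}\label{eqn:step}
|\beta_i-\beta_{i+1}|=\delta\Big|\sum_{j=1}^N(-1)^j(\gamma_{j-1}-\gamma_j)\Big|\le\delta.
\end{equation}
Also put $\sigma=\sum_{j\text{ odd}}w_j(1-h\circ\theta_j)$. This function is nondecreasing and fixes the even multiples of $\delta$, so $\|\sigma-\id\|_\infty\le2\delta$.

Call an element of $C$ an \emph{$(e,i)$-sum} if it has the form $x=\sum_jw_j(1-d_j)$, where $j$ runs over row $i$, each $d_j$ is a unitary conjugate of $c_e(i,j)$, and \eqref{eqn:flag} holds. Any $t\in[0,1)$ can be written as $t=\sum_{j'<j}w_{j'}+\lambda w_j$, with indices in row $i$ and $\lambda\in[0,1)$. At each character, $x>t$ if and only if $1-d_j>\lambda$. Thus
\begin{equation}\label{eqn:sum}
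[x>t]=[1-c_e(i,j)>\lambda],
\end{equation}
and this class is the same for all $(e,i)$-sums.

Now $\beta_i(q^i_e)$, for $i<R$, and $\beta_i(q^{i-1}_e)$, for $i>0$, are $(e,i)$-sums. Moreover, $\sigma(a_e)$ is an $(e,0)$-sum and $\sigma(b_e)$ is an $(e,R)$-sum. By (M1), the tuples $(a_e)$ and $(b_e)$ represent $\varphi$ and $\psi$. So \eqref{eqn:sum} and Proposition~\ref{prop:represents}(i),(ii) give approximate unitary equivalences
\[
\varphi\circ\sigma^*\approx\chi_0\circ\beta_0^*,\qquad\chi_{i-1}\circ\beta_i^*\approx\chi_i\circ\beta_i^*\ \ (0<i<R),\qquad\chi_{R-1}\circ\beta_R^*\approx\psi\circ\sigma^*.
\]
By \eqref{eqn:reparam} and \eqref{eqn:step}, each of the $R$ passages from $\chi_i\circ\beta_i^*$ to $\chi_i\circ\beta_{i+1}^*$ moves the image of $f$ by at most $\delta\lip(f)$. The passages from $\varphi$ to $\varphi\circ\sigma^*$ and from $\psi\circ\sigma^*$ to $\psi$ each move it by at most $2\delta\lip(f)$. The total is $(r+4\delta)\lip(f)<r\lip(f)+\varepsilon$. We take $u$ to be the product of unitaries that implement the equivalences sufficiently well on $G$.
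\end{proof}

Next we show that, for small $r$, Lipschitz elements detect the matching conditions.

\begin{proposition}\label{prop:test}
Let $0<r'<r\le1/5$. Suppose that $d_W(\varphi(f),\psi(f))<r'$ for every matrix $f$ over $A$ with $0\le f\le r$ and $\lip(f)\le1$. Then $\varphi$ and $\psi$ are $r$-matched.
\end{proposition}

\begin{proof}
For every such $f$ and every $0<\eta\le(r-r')/2$, we have
\begin{equation}\label{eqn:test}
[\varphi(f)>r-\eta]\le[\psi(f)>\eta],\qquad[\psi(f)>r-\eta]\le[\varphi(f)>\eta].
\end{equation}
We apply this to elements $f$ given by Proposition~\ref{prop:pattern}, and identify the classes $[f>\lambda]$ by (F5). The pattern of $rP_v$ gives (M1).

For (M2), use the pattern of $\min\{(t+r-g_e)_+,r\}$. Its functions are constant, equal to $0$ or $r$, on each of $[0,t]$ and $[t+r,1]$. One of these intervals has length at least $(1-r)/2\ge2r$. For $\lambda\in(0,r)$ we have $[f>\lambda]=[g_e<t+r-\lambda]$, so \eqref{eqn:test} is exactly (M2).

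For (M3), consider
\[
Y=\bigoplus_{\omega\in S}(s-T_\omega)_+\ \oplus\ \bigoplus_{\omega\in S'}\min\{s+T_\omega,r\}.
\]
The kernels of the $T_\omega$ contribute the eigenvalue $s$. By \eqref{eqn:rank}, we can therefore remove the pattern of $sP_v$ from that of $Y$, and what is left is again a pattern. Each of its functions is $0$, $r$, $(s-|t-\iota|)_+$ or $\min\{s+|t-\iota|,r\}$, with $\iota\in\{0,1\}$. All of these equal $0$ or $r$ on $[r,1-r]$, and $1-2r\ge2r$. Let $f$ realize this pattern with $\lip(f)\le1$, and take $\eta<\min\{s,r-s\}$ as well. Then $[Y>r-\eta]=[f>r-\eta]$ and $[Y>\eta]=[f>\eta]+[P_v]$. By \eqref{eqn:test}, $\kappa_v+[\psi(Y)>r-\eta]\le[\varphi(Y)>\eta]$, that is,
\[
\kappa_v+\sum_{\omega\in S'}[\psi(T_\omega)>r-s-\eta]\le\sum_{\omega\in S}[\varphi(T_\omega)<s-\eta]+|S'|n[1].
\]
Add $\sum_{\omega\in S'}[\psi(T_\omega)<r-s]$ to both sides, and note that
\[
n[1]\le[\psi(T_\omega)>r-s-\eta]+[\psi(T_\omega)<r-s].
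\]
Cancelling $|S'|n[1]$ by (F1) yields (M3).
\end{proof}

\subsection{The distance formula}

\begin{theorem}\label{thm:main}
Let $A$ be a one-dimensional NCCW complex with $K_1(A)=0$, let $B$ have stable rank one, and let $\varphi,\psi\colon A\to B$ be $^*$-homomorphisms. Measure relative to $\cl_\ell$. If $\ell\ge10$ or $d_W(\varphi,\psi)<\ell/5$, then $\du(\varphi,\psi)=d_W(\varphi,\psi)$.
\end{theorem}

\begin{proof}
By \eqref{eqn:easy}, there is nothing to prove if $d_W(\varphi,\psi)=2$. In either case we may thus assume that $d_W(\varphi,\psi)<\min\{2,\ell/5\}$. Take any $r',r$ with
\[
d_W(\varphi,\psi)<\ell r'<\ell r\le\min\{2,\ell/5\}.
\]
It suffices to show that $\du(\varphi,\psi)\le\ell r$.

We first reduce to unital maps. If $A$ is nonunital, pass to the extensions $A^+\to B^+$. If $A$ is unital, then $2\cdot1_A-1\in\cl_\ell$, and $d_W(\varphi,\psi)<2$ gives $[\varphi(1_A)]=[\psi(1_A)]$. By (F1), we may conjugate $\varphi$ so that these projections are equal, and then replace $B$ by the corner that they determine. This does not affect Cuntz comparison of positive elements of the corner, and unitaries of the corner extend to $B^+$.

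If $0\le f\le r$ and $\lip(f)\le1$, then $\ell f-1\in\cl_\ell$, so $d_W(\varphi(f),\psi(f))<r'$. The maps are $r$-matched by Proposition~\ref{prop:test}. Adding a scalar matrix to $f$ changes neither $\lip(f)$ nor $u\varphi(f)u^*-\psi(f)$, so Theorem~\ref{thm:transport} gives $\du(\varphi,\psi)\le\ell r$.
\end{proof}

\section{Applications}\label{section:applications}

\subsection{The interval}

Here is Theorem~\ref{thm2} in a stronger form, in which one unitary serves for all Lipschitz functions.

\begin{theorem}\label{thm:interval}
Let $B$ have stable rank one and let $a,b\in B$ be self-adjoint. Then
\[
d_W(a,b)=\inf_{u\in\mathcal U(B^+)}\|uau^*-b\|=\inf_{u\in\mathcal U(B^+)}\sup_f\|uf(a)u^*-f(b)\|,
\]
where $f$ ranges over the $1$-Lipschitz functions $\rr\to\cc$.
\end{theorem}

\begin{proof}
Each quantity is at most the next. Choose $K>\max\{\|a\|,\|b\|\}$, and let $\varphi,\psi\colon C([0,1])\to B^+$ be the unital maps sending $\id$ to $(K-a)/2K$ and $(K-b)/2K$. A coordinate system for $C([0,1])$ is given by $g=\id$ and $P_v=0$, so (M1) and (M3) are trivial. Condition (M2) holds whenever $d_W(a,b)/2K<r\le1$, and such $r$ exist. The $1$-Lipschitz functions on $[-K,K]$ that vanish at $0$ form a compact set. So by Theorem~\ref{thm:transport}, the last quantity is at most $2Kr$.
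\end{proof}

\subsection{Traces}

We say that $B$ has \emph{strict comparison with respect to its tracial states} if $T(B)\ne\emptyset$, and positive matrices $x,y$ over $B$ satisfy $x\precsim y$ whenever $d_\tau(x)<d_\tau(y)$ for all $\tau\in T(B)$. This holds for the codomains of \cite[Theorems 4.10 and 4.14]{Jac}. Call $\varphi\colon A\to B$ \emph{tracially faithful} if $\tau\circ\varphi$ is faithful for every $\tau\in T(B)$. Embeddings into simple algebras have this property.

\begin{proposition}\label{prop:traces}
Let $A$ and $B$ be unital $\cs$-algebras, where $B$ has stable rank one and strict comparison with respect to its tracial states. Let $\varphi,\psi\colon A\to B$ be unital and tracially faithful, with $K_0(\varphi)=K_0(\psi)$. Then $d_W(\varphi,\psi)=W_\infty(\varphi,\psi)$ relative to any family.
\end{proposition}

\begin{proof}
The argument is a standard one (compare \cite[Lemma 3.3]{JSV}). Let $f$ be a self-adjoint matrix over $A$, let $r>r'>W_\infty(\varphi(f),\psi(f))$, and let $t\in\rr$. If the spectrum of $f$ meets $(t,t+r-r')$, then for all $\tau\in T(B)$,
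\[
d_\tau[\varphi(f)>t+r]\le d_\tau[\psi(f)>t+r-r']<d_\tau[\psi(f)>t].
\]
If it does not, then $[f>t]$ is the class of a projection, so $[\varphi(f)>t]=[\psi(f)>t]$ by (F1). Either way, $[\varphi(f)>t+r]\le[\psi(f)>t]$. The same holds with $\varphi$ and $\psi$ exchanged.
\end{proof}

Combining this with Theorem~\ref{thm:main} gives Theorem~\ref{thm3}(i).

\begin{corollary}\label{cor:traces}
In Proposition~\ref{prop:traces}, let $A$ be a one-dimensional NCCW complex with $K_1(A)=0$, and measure relative to $\cl_\ell$. If $\ell\ge10$ or $W_\infty(\varphi,\psi)<\ell/5$, then $\du(\varphi,\psi)=W_\infty(\varphi,\psi)$.
\end{corollary}

We can also complete the proof of Theorem~\ref{thm1}.

\begin{proposition}\label{prop:converse}
Let $A$ be a one-dimensional NCCW complex with $K_1(A)\neq0$. There are $^*$-homomorphisms $\varphi,\psi$ from $A$ to a $\cs$-algebra of stable rank one such that $d_W(\varphi,\psi)=0<\du(\varphi,\psi)$ relative to every $\cl_\ell$.
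\end{proposition}

\begin{proof}
We may assume that $A$ is unital, since otherwise we can construct the maps on $A^+$ and restrict them. Choose a faithful tracial state $\tau_A$ on $A$. By \cite{Ell}, there is a simple, separable, unital, nuclear, $\js$-stable $\cs$-algebra $B$ with $K_1(B)=K_1(A)$ and with a unique trace, which identifies $K_0(B)$ with $\mathbb{Q}+\tau_A(K_0(A))\subseteq\rr$. It has stable rank one and strict comparison \cite{Ror04}.

The algebra $A$ is separable and nuclear and satisfies the UCT. By \cite[Corollary C]{CGSTW}, every morphism of Elliott invariants that sends the trace of $B$ to a faithful trace on $A$ is therefore induced by a unital embedding. Let $\varphi$ and $\psi$ both induce the trace $\tau_A$ and the associated map on $K_0$, with $K_1(\varphi)=\id$ and $K_1(\psi)=0$. Then $d_W(\varphi,\psi)=0$ by Proposition~\ref{prop:traces}. The maps are not approximately unitarily equivalent and the Lipschitz elements are dense in $A$, so $\du(\varphi,\psi)>0$.
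\end{proof}

\subsection{Dimension drop algebras and Razak blocks}

These complexes have a single edge. Each has a coordinate $g$ in its minimal unitization, whose eigenvalues at $t$ are $t$, a number $c$ of zeros, and ones. Such a $g$ exists by Proposition~\ref{prop:pattern} for the values of $c$ below, and \eqref{eqn:rank} is then checked by counting.

For coprime $p,q$, the \emph{prime dimension drop algebra} is
\[
Z_{p,q}=\{f\in C([0,1],M_p\otimes M_q)\mid f(0)\in M_p\otimes1,\ f(1)\in1\otimes M_q\}.
\]
Call its vertices $0$ and $1$. Then $S_0$ consists of $q$ copies of the left end, and $S_1$ of $p$ copies of the right end. Take $0\le c<pq$ with $p\mid c$ and $q\mid c+1$. The projections $P_0$ and $P_1$ are the identity matrices of sizes $c/p$ and $(pq-c-1)/q$.

The \emph{Razak block} $A_{n,k}$ consists of those $f\in C([0,1],M_{nk})$ such that, for some $y\in M_k$, $f(0)=y^{\oplus n}$ and $f(1)=y^{\oplus(n-1)}\oplus0_k$. Its unitization has a vertex $\infty$ of size $k$ and a vertex $o$ of size $1$. Here $S_\infty$ consists of $n$ left ends and $n-1$ right ends, and $S_o$ of $k$ right ends. Take $c=n-1$, so that $g(o)=1$ and $g(\infty)$ has a one-dimensional kernel. The projections $P_\infty$ and $P_o$ are the identity matrices of sizes $n-1$ and $k-1$.

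In both cases we allow the two boundary conditions to be conjugated by unitaries, so that $\cl^0$ can be any of the Lipschitz families of \cite{Jac}. In view of Remark~\ref{rem:families}(iii), the following proves Theorem~\ref{thm3}(ii).

\begin{theorem}\label{thm:blocks}
Let $A$ be a prime dimension drop algebra or a Razak block. Let $B$ have stable rank one and strict comparison with respect to its tracial states, and let $\varphi,\psi\colon A\to B$ be nondegenerate and tracially faithful. Then, relative to $\cl^0$,
\[
\du(\varphi,\psi)=d_W(\varphi,\psi)=W_\infty(\varphi,\psi).
\]
\end{theorem}

\begin{proof}
For a Razak block, we work with the unital extensions $A^+\to B^+$. By Theorem~\ref{thm:transport} and \eqref{eqn:easy}, it suffices to show that the maps are $r$-matched for $r=1$ and for all $r$ with $W_\infty(\varphi,\psi)<r<1$. Condition (M1) holds because the $P_v$ are identity matrices.

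Put $a=\varphi(g)$ and $b=\psi(g)$, and let $D$ be $pq$ or $nk$. For $\tau\in T(B)$, the faithful tracial states $\tau\circ\varphi$ and $\tau\circ\psi$ are given by integrating the normalized trace of $f(t)$ against probability measures $\mu_\tau$ and $\nu_\tau$ of full support. These measures are on $[0,1]$ for $Z_{p,q}$ and on $[0,1)$ for $A_{n,k}$. For $0<t\le1$, the elements $(t-a)_+$ and $(t-b)_+$ lie in $B$, and
\begin{equation}\label{eqn:dimension}
d_\tau[a<t]=\frac{c+\mu_\tau[0,t)}{D},\qquad d_\tau[b<t]=\frac{c+\nu_\tau[0,t)}{D}.
\end{equation}

Condition (M2) is vacuous for $r=1$. Otherwise, choose $r'$ with $W_\infty(\varphi,\psi)<r'<r$. Following \cite[Remark 4.4]{Jac}, consider the element $f_0(t)=Q+(1-t)(1-Q)$ of $\cl^0$, where $Q=0$ for $Z_{p,q}$ and $Q=\alpha_1(1)$ for $A_{n,k}$. For $0<t\le1$, the number $d_\tau[\varphi(f_0)>1-t]$ is $\mu_\tau[0,t)$ in the first case and $(n-1+\mu_\tau[0,t))/n$ in the second, and similarly for $\psi$. So for $t\in(0,1-r)$ and $0<2\eta<r-r'$,
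\[
\mu_\tau[0,t+\eta)\le\nu_\tau[0,t+\eta+r')<\nu_\tau[0,t+r-\eta).
\]
The same holds with the measures exchanged. By \eqref{eqn:dimension} and strict comparison, we obtain (M2).

In (M3), a left end contributes a term $[x<s']$ and a right end a term $[x>1-s']$, where $(x,s')$ is $(a,s)$ or $(b,r-s)$. For $Z_{p,q}$, full support shows that $d_\tau$ exceeds $c/pq$ on each left term and $(pq-c-1)/pq$ on each right term. The $q$ terms at the vertex $0$ thus have total dimension greater than $d_\tau(\kappa_0)$, and the $p$ terms at the vertex $1$ have total dimension greater than $d_\tau(\kappa_1)$. Strict comparison gives (M3).

For $A_{n,k}$, fix $t$ with $1-\min\{s,r-s\}<t<1$. Pair each right term $[x>1-s']$ with its \emph{complement} $[x<t]\in\cu(B)$. The two add up to at least $[1]$ in $\cu(B^+)$. By \eqref{eqn:dimension}, each complement has dimension less than $1/k$, and each left term has dimension greater than $(n-1)/nk$. At the vertex $\infty$, the sum of the $n$ left terms therefore dominates the sum of the $n-1$ complements. Hence the sum of all the terms is at least $(n-1)[1]=\kappa_\infty$. At the vertex $o$, the sum of the $k$ complements has dimension less than $1=d_\tau(\varphi(f_0))$, so it is at most $[\varphi(f_0)]\le[1]$. The sum $\xi$ of the $k$ right terms thus satisfies $k[1]\le\xi+[1]$, and $\kappa_o\le\xi$ by (F1).
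\end{proof}

Finally, for dimension drop algebras the family $\cl^0$ already contains enough test elements, so comparison is not needed for nearby maps.

\begin{theorem}\label{thm:dimdrop}
Let $\varphi,\psi$ be unital $^*$-homomorphisms from a prime dimension drop algebra $Z_{p,q}$ to a unital $\cs$-algebra of stable rank one. Relative to $\cl^0$, if $d_W(\varphi,\psi)<1/5$, then $\du(\varphi,\psi)=d_W(\varphi,\psi)$.
\end{theorem}

\begin{proof}
Let $d_W(\varphi,\psi)<r'<r\le1/5$. We show that the maps are $r$-matched, and conclude by Theorem~\ref{thm:transport}. Condition (M1) is automatic, so it is enough to verify \eqref{eqn:test} for the other two patterns in the proof of Proposition~\ref{prop:test}. The pattern for (M2) has $pq$ functions, so it is realized in $\cl^0$.

At the vertex $0$, the pattern for (M3) has $q$ nonconstant functions. The others are the constants $0$ and $r$, each occurring a multiple of $q$ times. Delete each of these constants in batches of $pq$ for as long as possible. What remains is a pattern with at least $q$ and at most $2(pq-q)+q$ functions. The number of functions in any pattern for $Z_{p,q}$ is divisible by $p$ and by $q$, so here it is $pq$. The reduced pattern is therefore realized by some $f'\in\cl^0$. If $f$ realizes the original pattern and $j$ batches of the constant $r$ were deleted, then $[f>\lambda]=[f'>\lambda]+j[1]$ for $\lambda\in(0,r)$. So \eqref{eqn:test} for $f'$ implies \eqref{eqn:test} for $f$. The vertex $1$ is treated in the same way, with $p$ in place of $q$.
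\end{proof}

\end{document}
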